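\documentclass{article}
\usepackage{amssymb,amsmath,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Mob}{\text{M\"{o}b}}
\newcommand{\Fb}{\mathrm{Fb}}
\newcommand{\Sfb}{S_{\mathrm{fb}}}
\newcommand{\nin}{\mathfrak{n}_{\mathrm{in}}}
\newcommand{\nout}{\mathfrak{n}_{\mathrm{out}}}
\newcommand{\alg}{\mathscr{A}}

\begin{document}

\title{Quantum Time Loops Without Well-Posedness:\\
Finite Algebras and an Ordering Paradox}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We remove the well-posedness hypothesis from Gough's noncommutative version \cite{Gough24} of the Greenberger-Svozil time loop, and determine exactly how far this can be done. For a single loop on arbitrary Hilbert spaces, we compute all the outputs that can be approached as an imperfect time machine becomes ideal. This gives a necessary and sufficient condition for a unitary limit. For networks built from a unital C*-algebra of components, we show that there is a consistent rule for closing every loop if and only if the algebra is a finite Rickart algebra. For a von Neumann algebra the condition is just finiteness. The rule is unique, preserves unitarity, and reduces to the M\"{o}bius transformation on well-posed loops. It follows that the contractions between arbitrary Hilbert spaces admit no categorical trace at all with respect to the direct sum. The obstruction is an ordering paradox: we exhibit a lossless device with two time loops which sends one input to orthogonal outputs, depending on which loop is closed first.
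\end{abstract}

\section{Introduction}
General Relativity admits spacetimes with closed timelike curves, and it is an old question whether dynamics on such a background can be self-consistent \cite{F90}. Several quantum mechanical answers have been proposed \cite{Deutsch,Lloyd11,GS05}. In that of Greenberger and Svozil \cite{GS05}, one output of an interferometer is returned to the past and used as an input, so that time travel becomes a problem in feedback.

Gough \cite{Gough24}, drawing on the theory of quantum feedback networks \cite{SLH}, extended this model to travelers with an arbitrary separable Hilbert space of internal states. His main result is that the closed loop is described by a noncommutative M\"{o}bius transformation, and is unitary, provided that a certain operator is invertible. This proviso, called well-posedness, is the one consistency condition of the theory. It is a real restriction: for instance, it always fails for wave packets in a Greenberger-Svozil loop made of plain delay lines (Section \ref{sec:signals}).

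In finite dimensions the proviso is known to be unnecessary \cite{KS,Bartha}. In infinite dimensions the known formulas break down \cite{AM,Lemonnier,FS}, but this leaves open whether a better formula exists. We shall settle the matter. Ill-posed loops can all be closed consistently, and in exactly one way, when the components belong to a finite von Neumann algebra. Over any other von Neumann algebra no consistent prescription exists, even if we allow it to lose probability.

In Section \ref{sec:QTL} we treat a single loop (Theorem \ref{thm:single}) and state our main result on networks (Theorem \ref{thm:main}). Section \ref{sec:compare} relates these to earlier work. Uniqueness and existence of the closing rule are proved in Section \ref{sec:closing}, and the converse in Section \ref{sec:paradox}. Sections \ref{sec:osc} and \ref{sec:signals} give examples with oscillators and with continuous signals.

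\section{Quantum Time Loops}
\label{sec:QTL}
As in \cite{Gough24}, the forward evolution is an open loop unitary
\begin{equation}
S=\begin{bmatrix} A & B\\ C & D\end{bmatrix}
\quad\text{on}\quad \mathfrak{h}_{\mathrm{ext}}\oplus\mathfrak{h}_{\mathrm{int}},
\label{eq:S}
\end{equation}
and the internal output is carried back to the internal input by a propagator $M$. The loop is \textit{well-posed} if $1-DM$ is invertible, and then the external input is mapped to the external output by
\begin{equation}
\Mob(S,M)=A+BM(1-DM)^{-1}C .
\end{equation}
By Siegel's Lemma (see \cite{Gough24}) this is unitary when $M$ is. Replacing $S$ by $S(1\oplus M)$, we may absorb $M$ into the forward evolution. The ideal time machine will therefore be $M=1$ from now on.

We shall often use the standard fact that a contraction and its adjoint have the same fixed vectors.

\subsection{Stationary Histories}
A \textit{stationary history} is a triple of vectors $(x,y,v)$ with
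\begin{equation}
S(x\oplus v)=y\oplus v .
\label{eq:stationary}
\end{equation}
The traveler leaves the future in the same state $v$ in which it arrives in the past. We call $x$ a stationary input and $y$ a stationary output. Thus $x$ is a stationary input precisely when $Cx$ lies in the range of $1-D$.

Let $\nin$ and $\nout$ be the orthogonal complements of the stationary inputs and outputs, respectively, and let $P_{\mathrm{in}}$ be the projection onto $\nin$. Equation (\ref{eq:stationary}) gives $\|x\|=\|y\|$. Hence $x\mapsto y$ is well defined, and extends to a partial isometry $\Sfb$ with kernel $\nin$ and range $\nout^\perp$. We say that the loop is \textit{determinate} if $\nin=\nout=0$, that is, if $\Sfb$ is unitary. A well-posed loop is determinate, with $\Sfb=\Mob(S,1)$, since $1-D$ and $1-D^\ast$ are then both onto.

\subsection{Imperfect Time Machines}
Suppose that a small part of the returning beam is diverted through an unknown lossy element $W$. The backward propagator becomes
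\begin{equation}
M_{\epsilon,W}=(1-\epsilon)1+\epsilon W,\qquad 0<\epsilon<1,\quad \|W\|<1 .
\end{equation}
Its norm is less than one, so this loop is well-posed. The outputs which survive in the ideal limit form the set
\begin{equation}
\Delta(x)=\bigcap_{0<\epsilon<1}\overline{\big\{\Mob(S,M_{\epsilon,W})\,x:\ \|W\|<1\big\}} .
\end{equation}
We shall compute this set. Put $\delta=\epsilon/(1-\epsilon)$, and note that any two vectors $u,u'$ satisfy
\begin{equation}
\epsilon^2\|u'\|^2-\|u-(1-\epsilon)u'\|^2
=\epsilon\big(\|u'\|^2-\|u\|^2\big)-(1-\epsilon)\|u'-u\|^2 .
\label{eq:identity}
\end{equation}
The output $y'=\Mob(S,M_{\epsilon,W})x$ is characterized by the equations $S(x\oplus u)=y'\oplus u'$ and $u=M_{\epsilon,W}u'$. In this situation the left side of (\ref{eq:identity}) is nonnegative, and so
\[
\|x\|^2-\|y'\|^2=\|u'\|^2-\|u\|^2\ge\delta^{-1}\|u'-u\|^2 .
\]
In particular the imperfect loop is a contraction. If $(x,y,v)$ is a stationary history, subtraction gives $S(0\oplus(u-v))=(y'-y)\oplus(u'-v)$. Therefore
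\begin{eqnarray}
\|y'-y\|^2&=&\|u\|^2-\|u'\|^2+2\,\mathrm{Re}\langle v,u'-u\rangle\nonumber\\
&\le&-\delta^{-1}\|u'-u\|^2+2\|v\|\,\|u'-u\|\ \le\ \delta\|v\|^2 .
\label{eq:estimate}
\end{eqnarray}

Now let $x$ be arbitrary and let $y\in\Delta(x)$. If $(\xi,\eta,w)$ is a stationary history of $S$, then $(\eta,\xi,w)$ is one of $S^\ast$. Applying (\ref{eq:estimate}) to $\Mob(S^\ast,M_{\epsilon,W^\ast})=\Mob(S,M_{\epsilon,W})^\ast$ and letting $\epsilon\to0$, we find
\begin{equation}
\|y\|\le\|x\|,\qquad \langle\eta,y\rangle=\langle\xi,x\rangle\quad\text{for all stationary }(\xi,\eta,w).
\label{eq:constraints}
\end{equation}
Since $\xi=\Sfb^\ast\eta$, these conditions say that $y=\Sfb x+z$ with $z\in\nout$ and $\|z\|\le\|P_{\mathrm{in}}x\|$.

Conversely, every such $y$ belongs to $\Delta(x)$. If $P_{\mathrm{in}}x=0$, this follows from (\ref{eq:estimate}) on approximating $x$ by stationary inputs. Otherwise, as $\Delta(x)$ is closed, we may assume $\|y\|<\|x\|$. Consider the subspace
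\[
\mathcal{R}=\{S(0\oplus u)-0\oplus u:\ u\in\mathfrak{h}_{\mathrm{int}}\}.
\]
A vector $\eta\oplus w$ is orthogonal to $\mathcal{R}$ exactly when $S^\ast(\eta\oplus w)=\xi\oplus w$ for some $\xi$, that is, when it comes from a stationary history. By (\ref{eq:constraints}), each such vector is orthogonal to $y\oplus0-S(x\oplus0)$, which must therefore lie in $\overline{\mathcal{R}}$. We obtain vectors with
\[
S(x\oplus u_n)=y_n\oplus u_n',\qquad y_n\to y,\qquad u_n'-u_n\to0 .
\]
Unitarity gives $\|u_n'\|^2-\|u_n\|^2\to\|x\|^2-\|y\|^2>0$. For fixed $\epsilon$ and large $n$, (\ref{eq:identity}) then yields $\|u_n-(1-\epsilon)u_n'\|<\epsilon\|u_n'\|$. So there is an operator $W_n$, of rank at most one and norm less than one, with $u_n=M_{\epsilon,W_n}u_n'$. Hence $y_n=\Mob(S,M_{\epsilon,W_n})x$, and $y\in\Delta(x)$.

We have arrived at the following sharp form of Siegel's Lemma.

\begin{theorem}
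\label{thm:single}
Let $S$ be any unitary of the form (\ref{eq:S}).
\begin{enumerate}
\item[(a)] For each stationary history $(x,y,v)$ we have
\[
\|\Mob(S,M_{\epsilon,W})x-y\|\le\sqrt{\epsilon/(1-\epsilon)}\,\|v\| .
\]
\item[(b)] For each input $x$, the limiting outputs form the ball
\[
\Delta(x)=\{\Sfb x+z:\ z\in\nout,\ \|z\|\le\|P_{\mathrm{in}}x\|\}.
\]
\item[(c)] As $\epsilon\to0$, the operators $\Mob(S,M_{\epsilon,W})$ converge strongly, uniformly in $W$, to a unitary if and only if the loop is determinate. The limit is then $\Sfb$.
\end{enumerate}
\end{theorem}

Only (c) remains to be checked. For a determinate loop, the convergence follows from (a) and the density of the stationary inputs. If there is a unitary limit $U$, then $\Delta(x)=\{Ux\}$ for every $x$, and (b) forces $\Sfb=U$.

\subsection{Networks of Time Loops}
A theory of time travel should deal with several loops at once. Let $\alg$ be a unital C*-algebra, which we think of as the stock of available components. A \textit{device} is a rectangular matrix over $\alg$ of norm at most one. Its columns are the input ports and its rows are the output ports. Contractions are allowed so as to cover absorbers and measurements, and because an infinite-dimensional loop may swallow its input, as happens when $S$ is a bilateral shift.

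A \textit{closing rule} assigns to each $(m+k)\times(n+k)$ device $S$ an $m\times n$ device $\Fb_k(S)$, the result of feeding back the last $k$ ports. We call the rule \textit{consistent} if it has the following properties.
\begin{enumerate}
\item[(F1)] Devices placed before or after the loop are not affected by it:
\[
\Fb_k\big((U_1\oplus1_k)S(U_2\oplus1_k)\big)=U_1\,\Fb_k(S)\,U_2 .
\]
\item[(F2)] Devices placed alongside are not affected: $\Fb_k(U\oplus S)=U\oplus\Fb_k(S)$.
\item[(F3)] Two groups of loops may be closed in either order:
\[
\Fb_j(\Fb_k(S))=\Fb_k(\Fb_j(S')),
\]
where $S'$ is $S$ with its last two groups of ports, of sizes $j$ and $k$, interchanged among both inputs and outputs.
\item[(F4)] Going back in time and then straight out does nothing:
\[
\Fb_k\begin{bmatrix}0&1_k\\1_k&0\end{bmatrix}=1_k .
\]
\end{enumerate}
All four hold for any categorical trace with respect to $\oplus$, in the sense of Joyal, Street and Verity \cite{JSV}. We assume no continuity, and no relation with the M\"{o}bius transformation. The subscript on $\Fb$ will be dropped when it is clear.

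Recall that $\alg$ is \textit{finite} if $s^\ast s=1$ implies $ss^\ast=1$. It is \textit{Rickart} if for each $Z\in\alg$ there is a projection $q\in\alg$ with $\{X\in\alg:ZX=0\}=q\alg$. Every von Neumann algebra is Rickart, with $q$ the projection onto the kernel of $Z$.

\begin{theorem}
\label{thm:main}
Let $\alg$ be a unital C*-algebra.
\begin{enumerate}
\item[(a)] There is a consistent closing rule over $\alg$ if and only if $\alg$ is finite and Rickart.
\item[(b)] The rule is then unique, and is a categorical trace. It equals $\Mob(S,1)$ on well-posed loops, and takes square unitaries to unitaries whether or not they are well-posed.
\item[(c)] A von Neumann algebra $\alg$ on a Hilbert space $\mathfrak{h}$ is finite if and only if every unitary loop with entries in $\alg$ is determinate. In that case $\Fb(S)=\Sfb$ is the strong limit in Theorem \ref{thm:single}(c).
\end{enumerate}
\end{theorem}

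The proof occupies Sections \ref{sec:closing} and \ref{sec:paradox}. A trace on a category of contractions restricts to a consistent rule on the spaces $\mathfrak{h}^n$, for any one of its objects $\mathfrak{h}$. Taking $\mathfrak{h}=\ell^2$ and $\mathfrak{h}=\mathbb{C}$ gives the following.

\begin{corollary}
\label{cor:trace}
The category of (separable) Hilbert spaces and contractions has no trace with respect to $\oplus$. Its finite-dimensional subcategory has exactly one.
\end{corollary}

\section{Comparison with Previous Theories}
\label{sec:compare}
The models of Deutsch \cite{Deutsch} and of Lloyd \textit{et al.} \cite{Lloyd11} attach the loop by a tensor product. Our results concern only the direct sum models of \cite{GS05,Gough24,Czachor}.

\subsection{Finite-Dimensional Loops}
Kostrykin and Schrader \cite{KS} interconnected unitary matrices without an invertibility assumption. Bartha \cite{Bartha} used the Moore-Penrose inverse of $1-D$ to obtain a trace on finite-dimensional isometries. Andr\'{e}s-Mart\'{\i}nez \cite{AM} extended it to finite-dimensional contractions and to shift invariant processes in discrete time. Kadu and Sabry \cite{KadSab} have recently discussed the optical realization of the finite-dimensional trace and its link with time loops.

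The most general existence theorem that we know is due to Fairbanks and Selinger \cite{FS}: contractions are traced in any dagger additive category in which every arrow has a pseudoinverse. For a finite von Neumann algebra, existence could also be approached by applying their theorem to the regular ring of affiliated operators. We give a direct argument with bounded operators, which supplies uniqueness and determinacy as well.

\subsection{Infinite-Dimensional Loops}
The infinite-dimensional case was raised as an open question in \cite[Section 3.3.4]{AM}. Lemonnier \cite[Section 5.2.3]{Lemonnier} conjectured that the standard formula does not give a trace on all contractions. Fairbanks and Selinger \cite[Appendix B]{FS} showed that neither the pseudoinverse formula nor the kernel-image trace of \cite{MSS} is everywhere defined. These statements are about particular formulas, whereas Corollary \ref{cor:trace} excludes every possible one.

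Kurula \textit{et al.} \cite{Kurula} characterize when the exact interconnection of lossless systems is lossless. In our terms this asks that every vector be a stationary input and output, while determinacy asks only for density. Stationary histories appear as the catalysts of quantum transducers \cite{BJY}. The estimate (\ref{eq:estimate}) is of Julia-Carath\'{e}odory type, compare \cite{AMY}, and the ball $\Delta(x)$ is an analogue of Weyl's limit circle.

Girard \cite{Girard} studied the feedback equation for hermitian contractions, and proposed to go beyond the invertible case by order continuity and associativity. We do not use his construction. Remark \ref{rem:damped} shows that, when feedbacks of both signs are present, closing each loop as a limit of damped loops is not associative in general.

\subsection{The Present Loops}
To our knowledge, the new points are the limit set in Theorem \ref{thm:single}, the derivation of the feedback formula from (F1)--(F4) alone, and the resulting classification with its ordering paradox.

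\section{Closing the Loops}
\label{sec:closing}
For a device $S$ with blocks as in (\ref{eq:S}), a \textit{stationary triple} consists of matrices $(X,Y,V)$ over $\alg$, with the same number of columns, such that
\begin{equation}
AX+BV=Y,\qquad CX+DV=V .
\label{eq:triple}
\end{equation}
Norm inequalities may be checked in any faithful representation of $\alg$.

\subsection{Consistency Forces the M\"{o}bius Transformation}
Let $\Fb$ be a consistent rule over any unital C*-algebra. We shall identify it in three stages.

\medskip\noindent\textbf{Loops with $\|D\|<1$.}
For $0<c\le1-\|D\|$, define
\[
\Theta_c=\begin{bmatrix}0&c\\c&D\end{bmatrix},\qquad \rho(D)=c^{-2}\,\Fb(\Theta_c).
\]
Here $\Theta_c$ is a device. By (F1), $\rho(D)$ does not depend on $c$, and by (F4), $\rho(0)=1$. With the contractions $U_1=\frac12\begin{bmatrix}1&B\end{bmatrix}$ and $U_2=\frac12\begin{bmatrix}1\\C\end{bmatrix}$ we have
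\[
(U_1\oplus1)(c^2A\oplus\Theta_c)(U_2\oplus1)=(\tfrac c2\oplus1)\,S\,(\tfrac c2\oplus1).
\]
Closing both sides by means of (F1) and (F2) gives
\begin{equation}
\Fb(S)=A+B\rho(D)C .
\label{eq:rho}
\end{equation}
To find $\rho(D)$, we adapt the familiar Conway identity for iteration \cite{BE}. Choose $\|D\|<r<1$, and take $c$ so small that
\[
\begin{bmatrix}0&c&0\\c&0&r\\0&r^{-1}D&0\end{bmatrix}
\]
is a contraction. Regard its second and third groups of ports as loops. Each has a zero diagonal block, so (\ref{eq:rho}) applies with $\rho(0)=1$. Closing the third group leaves $\Theta_c$, while closing the second leaves
\[
\begin{bmatrix}c^2&cr\\cr^{-1}D&D\end{bmatrix}.
\]
Now (F3) and (\ref{eq:rho}) give $\rho(D)=1+\rho(D)D$. Thus $\rho(D)=(1-D)^{-1}$, and $\Fb(S)=\Mob(S,1)$.

\medskip\noindent\textbf{Loops with $C=0$.}
Let $D$ now be arbitrary. The device $S_0=S(0\oplus1)$ has $\Fb(S_0)=0$ by (F1). When $C=0$ we have, with $U=\frac12\begin{bmatrix}1&1\end{bmatrix}$ of the appropriate size on each side,
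\[
(U\oplus1)(A\oplus S_0)(U^\ast\oplus1)=(\tfrac12\oplus1)\,S\,(\tfrac12\oplus1).
\]
So (F1) and (F2) give $\Fb(S)=A$. A loop which is not fed has no effect.

\medskip\noindent\textbf{General loops.}
Let $S$ be any device and $(X,Y,V)$ a stationary triple, rescaled so that $\|X\|^2+\|V\|^2\le1$. We embed $S$ in the two-loop network
\begin{equation}
\Sigma=\begin{bmatrix}
AX&0&B\\[2pt]
\frac12(CX-V)&\frac12&\frac12D\\[2pt]
\frac12(CX+V)&\frac12&\frac12D
\end{bmatrix}.
\end{equation}
To see that this is a contraction, apply it to $\xi\oplus w\oplus v$ and write $S(X\xi\oplus v)=y\oplus u$. The three outputs are $y$ and $\frac12(w+u\mp V\xi)$. Their total squared norm is
\[
\|y\|^2+\tfrac12\|w+u\|^2+\tfrac12\|V\xi\|^2\le\|X\xi\|^2+\|v\|^2+\|w\|^2+\tfrac12\|V\xi\|^2 ,
\]
which is at most $\|\xi\|^2+\|w\|^2+\|v\|^2$.

The diagonal blocks of the two loops have norm at most $\frac12$, so either loop on its own is closed by the M\"{o}bius formula. Closing the second group of ports gives
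\[
\begin{bmatrix}AX&B\\CX&D\end{bmatrix}=S(X\oplus1),
\]
and closing the remaining loop gives $\Fb(S)X$ by (F1). If we start with the third group instead, and use $CX+V=(2-D)V$, we get
\[
\begin{bmatrix}AX&0\\[2pt] \frac12(CX-V)&\frac12\end{bmatrix}
+\begin{bmatrix}B\\[2pt] \frac12D\end{bmatrix}\begin{bmatrix}V&(2-D)^{-1}\end{bmatrix}
=\begin{bmatrix}Y&B(2-D)^{-1}\\0&(2-D)^{-1}\end{bmatrix}.
\]
The remaining loop is not fed, so closing it gives $Y$. By (F3) the two answers agree, and we may record the outcome as follows.

\begin{proposition}
\label{prop:rigid}
Every consistent closing rule satisfies $\Fb(S)X=Y$ for every stationary triple $(X,Y,V)$ of $S$. In particular, if $1-D$ is invertible, then taking $X=1$ and $V=(1-D)^{-1}C$ gives $\Fb(S)=\Mob(S,1)$.
\end{proposition}

\subsection{Finite Algebras}
Now let $\alg$ be a finite Rickart C*-algebra. We need two known facts, both of which are textbook results when $\alg$ is a von Neumann algebra.
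\begin{itemize}
\item Each matrix algebra $M_n(\alg)$ is Rickart and admits polar decomposition (Ara and Goldstein \cite{AG}).
\item The algebra $\alg$ has stable rank one (Handelman \cite{Handelman}), and so each $M_n(\alg)$ is finite.
\end{itemize}
Padding with zeros, we may write any rectangular matrix as $Z=u_Z|Z|$. The projections $r(Z)=u_Z^\ast u_Z$ and $l(Z)=u_Zu_Z^\ast$ are its supports: $ZW=0$ is equivalent to $r(Z)W=0$, and $WZ=0$ to $Wl(Z)=0$.

Given an $(m+k)\times(n+k)$ device $S$, put
\[
N=\begin{bmatrix}C&D-1\end{bmatrix},\qquad q=1_{n+k}-r(N)=\begin{bmatrix}X\\V\end{bmatrix},\qquad Y=AX+BV ,
\]
where $X$ consists of the first $n$ rows of $q$. As $Nq=0$, the triple $(X,Y,V)$ is stationary. Any stationary triple $(X',Y',V')$ equals $(XW,YW,VW)$, where $W$ is the column with entries $X'$ and $V'$, because $NW=0$ implies $qW=W$.

The key point is that there are enough stationary inputs:
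\begin{equation}
l(X)=1_n .
\label{eq:full}
\end{equation}
Since $Xq=X$, we have $r(X)\le q$. The projection $g=q-r(X)$ satisfies $Xg=0$, so the first $n$ rows of $g=qg$ vanish. Hence $g=0_n\oplus g_0$ for a projection $g_0$. From $Ng=0$ we get $Dg_0=g_0$, and so $g_0D=g_0$. The inequality $CC^\ast+DD^\ast\le1$ then gives $g_0C=0$. Thus $g_0N=0$, and consequently $g_0u_N=0$. It follows that the square matrix
\[
\mathcal{U}=\begin{bmatrix}u_X\\ u_N+\begin{bmatrix}0&g_0\end{bmatrix}\end{bmatrix}\in M_{n+k}(\alg)
\]
satisfies $\mathcal{U}^\ast\mathcal{U}=r(X)+r(N)+g=1$. By finiteness $\mathcal{U}\mathcal{U}^\ast=1$, and the upper left block of this equation is (\ref{eq:full}).

As $S$ is a contraction, (\ref{eq:triple}) implies $Y^\ast Y\le X^\ast X$. The matrix
\[
Z=\begin{bmatrix}Y\\(X^\ast X-Y^\ast Y)^{1/2}\end{bmatrix}
\]
has $|Z|=|X|$, so that $u_Zu_X^\ast X=Z$. The first $m$ rows of $u_Zu_X^\ast$ form a contraction $F$ with $FX=Y$, and by (\ref{eq:full}) this equation has no other solution. This establishes the next statement.

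\begin{proposition}
\label{prop:exist}
Over a finite Rickart C*-algebra, each device $S$ has exactly one matrix $F$ such that $FX'=Y'$ for all stationary triples $(X',Y',V')$. This matrix is a contraction.
\end{proposition}

We define $\Fb(S)=F$. Each axiom is now verified by showing that the proposed answer has the characterizing property.

For (F1), a stationary triple of $(U_1\oplus1)S(U_2\oplus1)$ has the form $(X',U_1Y',V')$, where $(U_2X',Y',V')$ is stationary for $S$. So $U_1\Fb(S)U_2$ sends $X'$ to $U_1Y'$, as required. For (F2), a stationary triple of $U\oplus S$ is one of $S$ together with a pair $(X_0,UX_0)$. For (F4), the equations (\ref{eq:triple}) read $Y'=V'=X'$.

For (F3), take a triple $(X',Y',(V_1,V_2))$ which is stationary for the two groups together. It is stationary for the second group alone, so closing that group gives a device which sends $(X',V_1)$ to $(Y',V_1)$. This makes $(X',Y',V_1)$ stationary for the new device, and the second closure sends $X'$ to $Y'$. Hence $\Fb_j\Fb_k=\Fb_{j+k}$, and the same argument applies in the other order.

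The remaining trace axiom is that a contraction $M$ may be slid around the loop. It holds because a stationary triple $(X',Y',V')$ of $S(1\oplus M)$ gives a stationary triple $(X',Y',MV')$ of $(1\oplus M)S$.

By Proposition \ref{prop:rigid}, there is no other consistent rule. If $S$ is a square unitary, then $Y^\ast Y=X^\ast X$, so $(1-F^\ast F)^{1/2}X=0$. By (\ref{eq:full}), $F$ is an isometry, and by finiteness it is unitary. This proves Theorem \ref{thm:main}(b), and sufficiency in (a).

Suppose finally that $\alg$ is a finite von Neumann algebra on $\mathfrak{h}$ and that $S$ is unitary. Then (\ref{eq:full}) says that $X$ has dense range, and so does $Y=FX$. Each $(X\xi,Y\xi,V\xi)$ is a stationary history. The loop is therefore determinate with $\Sfb=F$, which is one direction of Theorem \ref{thm:main}(c).

\begin{remark}
\textbf{Sum over Paths.} For a stationary history $(x,y,v)$, the paths making at most $N$ circuits contribute
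\[
Ax+\sum_{j=0}^{N-1}BD^jCx=y-BD^Nv .
\]
Since $\|BD^Nv\|^2\le\|D^Nv\|^2-\|D^{N+1}v\|^2\to0$, the multi-loop expansion of \cite{Gough24} converges to $y$. Over a finite von Neumann algebra it therefore always converges on a dense set of inputs.
\end{remark}

\subsection{The Greenberger-Svozil Time Loop}
Let us see what determinacy means for the original interferometer, with the beamsplitters of \cite{Gough24}. These have coefficients $R,T>0$ with $R+T=1$, and the arms carry unitaries $G_1,G_2$ on $\mathfrak{h}$. The open loop $x\oplus v\mapsto y\oplus v'$ is
\begin{align*}
\psi_1&=\sqrt R\,v+\sqrt T\,x, & v'&=\sqrt R\,G_1\psi_1+\sqrt T\,G_2\psi_2,\\
\psi_2&=\sqrt T\,v-\sqrt R\,x, & y&=\sqrt T\,G_1\psi_1-\sqrt R\,G_2\psi_2 .
\end{align*}
Cayley transforms are known to simplify feedback rules \cite{GoughStrat}, so suppose that $G_j=(H_j-i)(H_j+i)^{-1}$ with $H_j$ self-adjoint. We may write $\psi_j=(H_j+i)\phi_j$ and $G_j\psi_j=(H_j-i)\phi_j$, with $\phi_j\in\mathrm{dom}\,H_j$. Then
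\[
v-v'=2i(\sqrt R\,\phi_1+\sqrt T\,\phi_2).
\]
The history is stationary exactly when $\phi_1=\sqrt T\phi$ and $\phi_2=-\sqrt R\phi$ for some $\phi$ in both domains. In that case
\[
x=(H+i)\phi,\qquad y=(H-i)\phi,\qquad H=TH_1+RH_2 .
\]

\begin{proposition}
\label{prop:GS}
Suppose that $\mathrm{dom}\,H_1\cap\mathrm{dom}\,H_2$ is dense, and define $H=TH_1+RH_2$ on this domain. Then $\nin$ and $\nout$ are the deficiency spaces of $H$. The loop is determinate if and only if $H$ is essentially self-adjoint, and then $\Sfb=(\overline H-i)(\overline H+i)^{-1}$.
\end{proposition}

The time loop thus adds two observables. From this viewpoint, Theorem \ref{thm:main}(c) is the network counterpart of the theorem of Murray and von Neumann \cite{MvN} that self-adjoint operators affiliated with a finite factor can always be added.

\section{Ordering Paradoxes}
\label{sec:paradox}
We turn to necessity. Assume that $\alg$ has a consistent rule. Our test devices will be the unitaries $S=(1-\Omega)(1+\Omega)^{-1}$, with $\Omega$ a skew-adjoint matrix over $\alg$. Their input-output pairs are given by
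\begin{equation}
S(\sigma+\Omega\sigma)=\sigma-\Omega\sigma
\label{eq:cayley}
\end{equation}
as $\sigma$ ranges over all columns.

\subsection{Projection By Time Loop}
Given $Z\in\alg$, take $\Omega=\begin{bmatrix}0&-Z^\ast\\Z&0\end{bmatrix}$ and let $F=\Fb_1(S)$. If $ZX=0$, then $\sigma=(X,0)$ yields the stationary triple $(X,X,0)$. The choice $\sigma=(0,-1)$ yields $(Z^\ast,-Z^\ast,-1)$. By Proposition \ref{prop:rigid},
\[
FX=X\ \text{ whenever }ZX=0,\qquad FZ^\ast=-Z^\ast .
\]
As $-F$ is a contraction, we also have $F^\ast Z^\ast=-Z^\ast$, that is, $ZF=-Z$. So $q=\frac12(1+F)$ satisfies $Zq=0$, and $qX=X$ whenever $ZX=0$. In particular $q^2=q$. An idempotent of norm at most one is a projection, and we conclude that $\alg$ is Rickart.

\subsection{Paradox By Change of Order}
\label{sec:order}
Let $s\in\alg$ be an isometry. Put $e=1-ss^\ast$ and $L=1-s$, and consider the device with
\begin{equation}
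\Omega=\begin{bmatrix}0&0&-e\\0&0&-L^\ast\\e&L&0\end{bmatrix}.
\label{eq:paradox}
\end{equation}
We number the ports $0,1,2$. Port $0$ is external and the other two are loops. Define
\[
W_N=\sum_{j=0}^{N-1}\Big(1-\frac jN\Big)s^je .
\]
Using $es=0$ and $s^\ast e=0$, we find $eW_N=e$ and
\[
\alpha_N:=e-LW_N=\frac1N\sum_{j=1}^{N}s^je,\qquad
\beta_N:=L^\ast W_N=\frac1N\sum_{j=0}^{N-1}s^je .
\]
Since $(s^ie)^\ast s^je=\delta_{ij}e$, both $\alpha_N$ and $\beta_N$ have norm at most $N^{-1/2}$. Substituting $\sigma=(1,-W_N,0)$ and $\sigma=(0,0,-W_N)$ in (\ref{eq:cayley}) gives
\begin{equation}
S\begin{bmatrix}1\\-W_N\\ \alpha_N\end{bmatrix}=\begin{bmatrix}1\\-W_N\\-\alpha_N\end{bmatrix},\qquad
S\begin{bmatrix}e\\ \beta_N\\-W_N\end{bmatrix}=\begin{bmatrix}-e\\-\beta_N\\-W_N\end{bmatrix}.
\label{eq:two}
\end{equation}
The first relation is stationary for loop 1, and the second for loop 2. Let $F_j$ be the device obtained by closing loop $j$ alone. We apply Proposition \ref{prop:rigid} and let $N\to\infty$, to obtain
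\[
F_1\begin{bmatrix}1\\0\end{bmatrix}=\begin{bmatrix}1\\0\end{bmatrix},\qquad
F_2\begin{bmatrix}e\\0\end{bmatrix}=\begin{bmatrix}-e\\0\end{bmatrix}.
\]
These relations are in turn stationary for the remaining loops. Hence $\Fb(F_1)=1$ while $\Fb(F_2)e=-e$. Axiom (F3) forces $e=0$. Every isometry in $\alg$ is therefore unitary, and Theorem \ref{thm:main}(a) is proved.

To finish part (c), suppose that $\alg$ acts on $\mathfrak{h}$ and contains an isometry with $e\ne0$. We close both loops of (\ref{eq:paradox}) together. By (\ref{eq:cayley}), a stationary history comes from vectors $\sigma_0,\sigma_1,\sigma_2$ with
\[
L^\ast\sigma_2=0,\qquad e\sigma_0+L\sigma_1=0,\qquad x=\sigma_0-e\sigma_2 .
\]
The first equation gives $s\sigma_2=\sigma_2$, so $e\sigma_2=0$. Applying $s^\ast$ to the second gives $s^\ast\sigma_1=\sigma_1$, so $L\sigma_1=0$ and $e\sigma_0=0$. Thus $ex=0$ for every stationary input, and $e\mathfrak{h}\subset\nin$. The loop is not determinate, which completes the proof of Theorem \ref{thm:main}.

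\section{Time Traveling Harmonic Oscillators}
\label{sec:osc}
The paradox can be staged with a single oscillator as the traveler. Let $s|n\rangle=|n+1\rangle$ on the number states, so that $e=|0\rangle\langle0|$. Both $L$ and $L^\ast$ now have dense range.

For loop 1 alone, the choice $\sigma=(\sigma_0,\sigma_1,0)$ gives the stationary pairs
\[
\sigma_0\oplus(e\sigma_0+L\sigma_1)\ \longmapsto\ \sigma_0\oplus\big(-e\sigma_0-L\sigma_1\big).
\]
These inputs are dense, so the loop is determinate, with closed loop unitary $F_1=1\oplus(-1)$.

For loop 2 alone, the choice $\sigma=(\sigma_0,0,-\sigma_2)$ with $e\sigma_0=0$ gives
\[
(\sigma_0+e\sigma_2)\oplus L^\ast\sigma_2\ \longmapsto\ (\sigma_0-e\sigma_2)\oplus(-L^\ast\sigma_2).
\]
The closure of these inputs contains $(1-e)\mathfrak{h}\oplus0$, and it contains $e\mathfrak{h}\oplus0$ by (\ref{eq:two}). It then contains $0\oplus L^\ast\mathfrak{h}$, and so is everything. This loop too is determinate, with $F_2=(1-2e)\oplus(-1)$.

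In each case the remaining loop has $D=-1$ and is well-posed. We summarize as follows.

\begin{proposition}
\label{prop:osc}
For the unitary oscillator device (\ref{eq:paradox}), the two loops may be closed one after the other in either order, and every step is determinate. The results are $1$ if loop 1 is closed first, and $1-2|0\rangle\langle0|$ if loop 2 is closed first. In particular, the input $|0\rangle+|1\rangle$ emerges in orthogonal states in the two cases.
\end{proposition}

Nonlinearity offers no escape. Any prescription which respects stationary histories, and whose output vector depends continuously on the input, must give these same answers.

\begin{remark}
\label{rem:damped}
\textbf{Damped Loops.} Give the two loops gains $r_1,r_2<1$. Closing a loop with a fixed gain $r<1$ is strongly continuous on contractions, since the multi-loop expansion converges uniformly. Theorem \ref{thm:single} therefore gives the strong limits
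\[
\lim_{r_2\uparrow1}\lim_{r_1\uparrow1}\Mob(S,r_1\oplus r_2)=1,\qquad
\lim_{r_1\uparrow1}\lim_{r_2\uparrow1}\Mob(S,r_1\oplus r_2)=1-2e .
\]
So the outcome is decided by the relative size of two arbitrarily small losses. With $J=1\oplus1\oplus(-1)$ we have $J\Omega J=-\Omega$, so $SJ$ is hermitian. The example may thus be read as a hermitian device with feedback $+1$ on one loop and $-1$ on the other.
\end{remark}

Oscillators also illustrate Proposition \ref{prop:GS}. Let $\hat q,\hat p$ be the quadratures, and take $R=T=\frac12$, $H_1=\hat p^2$ and $H_2=-\hat q^{2k}$ with $k\ge1$ an integer. The operator
\[
1-D=i\big[(H_1+i)^{-1}+(H_2+i)^{-1}\big]
\]
is injective, since neither $G_j$ has a fixed vector. It tends to zero on coherent states as $\langle\hat q\rangle$ and $\langle\hat p\rangle$ both tend to infinity. These loops are therefore ill-posed, and $1-D$ has no bounded pseudoinverse.

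By cutting off and mollifying, we see that $C_c^\infty(\mathbb{R})$ is a core for $H=\frac12(\hat p^2-\hat q^{2k})$. Its deficiency indices are known to be $(0,0)$ for $k=1$ and $(2,2)$ for $k\ge2$ \cite[Appendix to X.1]{RS}. For $k=1$ the loop has a unitary limit, namely the Cayley transform of a squeezing Hamiltonian. For $k\ge2$ there is a two-dimensional space of inputs whose fate depends on the imperfections of the machine.

\section{Continuous Signals}
\label{sec:signals}
Let the traveler be a single-particle wave packet in $\mathfrak{h}=L^2(\mathbb{R})$, and let $U_\tau$ denote delay by $\tau$. Suppose that $G_1$, $G_2$ and $M$ are all time shifts. Then $1-(RG_1+TG_2)M$ is multiplication by a continuous function of frequency which vanishes at zero frequency. Such a Greenberger-Svozil loop is never well-posed. Time invariant components, however, form a commutative and hence finite von Neumann algebra, so every unitary loop built from them is determinate. This is the continuous-time analogue of the case treated in \cite{AM}.

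We may go further and allow periodic modulation. Fix $\tau,P>0$, and let $\alg$ be the von Neumann algebra generated by $U_\tau$ and by multiplication with bounded $P$-periodic functions of time. Algebras of this kind were studied by Rieffel \cite{Rieffel}, and finiteness is quickly checked. Cut $[0,P)$ into finitely many intervals shorter than $\tau$, with indicator functions $\chi_j$, and set
\[
\varphi(a)=\sum_j\langle\chi_j,a\chi_j\rangle .
\]
Then $\varphi(fU_\tau^n)=\delta_{n0}\int_0^Pf$. By periodicity $\varphi$ is tracial on the span of these elements, and by normality it is tracial on $\alg$. The commutant contains the shifts by multiples of $P$ and the $\tau$-periodic functions, so the $\chi_j$ form a cyclic set for it, and $\varphi$ is faithful. Hence $\alg$ is finite.

Every lossless network of beamsplitters, such modulators, and delays or advances by multiples of $\tau$ therefore has a unique unitary closure. This includes the case where $\tau/P$ is irrational, for which $\alg$ is a factor of type II$_1$ and there is no reduction to finite matrices.

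A single switch changes this. If $\chi$ is multiplication by the indicator of $t\ge0$, then $s=U_\tau\chi+(1-\chi)$ is an isometry whose range omits the packets supported in $[0,\tau)$. By Section \ref{sec:order}, no C*-algebra of components containing both a delay line and this switch has a consistent closing rule.

\section{Conclusion}
We set out to find what should replace well-posedness in the theory of quantum time loops. For one loop the answer is determinacy, and when it fails the ambiguity is a ball that we have described exactly. For a whole class of networks the answer is that the components form a finite Rickart algebra. In that case every loop closes, unitarity is preserved, and the M\"{o}bius transformation extends in the only way that consistency allows.

The direct sum model is thus free of consistency problems for qudits, for time invariant signals and for the periodically modulated signals above. With unrestricted operations on even one oscillator it is not, since the future can depend on the order in which the loops are closed. Our analysis is confined to linear scattering, and we have not treated the coupling and Hamiltonian terms of the full $SLH$ formalism.

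\end{document}
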